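# Proof of a SNIPER bifurcation of fronts in Meinhardt's model of branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Meinhardt's four-variable model of branching indicate that steady front propagation gives way to episodic propagation at a saddle-node-infinite-period (SNIPER) bifurcation. We prove that the model has such a bifurcation on an open set of parameters. Seven parameters, including the diffusivities of the activator, substrate and marker, may be prescribed arbitrarily. The oscillating fronts are nonlinearly stable and appear without hysteresis. We obtain the leading asymptotics of their period and show that their mean speed rises above the speed at the fold with a square-root law. The proof locates a degenerate Bogdanov–Takens point of fronts. It requires a long-lived, long-range inhibitor and does not cover the parameter set of the simulations.

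**A front that can no longer advance steadily may continue in episodes, with long intervals of almost uniform motion separated by short bursts. In a standard model of biological branching this behavior has so far been seen only numerically. We show that it follows from the equations. Depletion of the substrate gives a positive feedback on the front speed, and the inhibitor made from that substrate gives a delayed negative one. Near the point where the two balance, the speed obeys a second order equation in which the global bifurcation can be found by hand.**

## I. Introduction

An interface between two stable states usually settles to a fixed shape and speed. When such a front disappears in a fold, the local theory does not say what replaces it. The system may jump to another front, or it may make an excursion and return, in which case propagation becomes episodic. The distinction matters in development, where a front can mark the irreversible differentiation of cells.

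Meinhardt's model of branching [1] contains fronts of this kind. It has been applied to the pulmonary vasculature [2], and its peak solutions are studied in Refs. [3,4]. Knobloch and Yochelis [5] followed its fronts numerically as the inhibitor production rate $\rho_H$ decreases. The stable branch ends in a fold at $\rho_H=\rho_f$, beyond which it appears to spiral into a T-point. Below the fold they observed oscillating fronts whose period fits $(\rho_f-\rho_H)^{-1/2}$. They inferred a SNIPER bifurcation and proposed that it is robust. Their more recent work [6] concerns a SNIPER bifurcation of spatially uniform states. To our knowledge the bifurcation of fronts has not been proved for any parameter values.

Rigorous results on unsteady fronts exist for other systems. The closest are those of Chirilus-Bruckner, van Heijster, Ikeda and Rademacher [7,8], who obtained periodic and chaotic front speeds in an Allen–Cahn equation weakly coupled to linear fields, through a coupling function that can be chosen. We borrow their idea of reading the reduced equation off an existence function and an Evans function. Saddle-node loops have also been realized for scalar fronts in periodic media [9], where the medium supplies the circle. In Meinhardt's model the medium is homogeneous, and the kinetics are prescribed, nonlinearly coupled and singular at the invaded state.

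Section II states the result and sets up the problem. Section III contains the proof, and Section IV discusses its scope.

## II. Problem setup

### A. Model equations and the singular trivial state

The activator $A$, inhibitor $H$, substrate $S$ and marker $Y$ obey

$$
\begin{aligned}
A_t&=cSA^2/H-\mu A+\rho_AY+D_AA_{xx},\\
H_t&=cSA^2-\nu H+\rho_HY+D_HH_{xx},\\
S_t&=c_0-\gamma S-\varepsilon YS+D_SS_{xx},\\
Y_t&=dA-eY+Y^2/(1+fY^2)+D_YY_{xx}.
\end{aligned}\tag{1}
$$

Write $\mathbf P=(A,H,S,Y)$. A *front* tends to a positive uniform state $\mathbf P_*$ as $x\to-\infty$ and to $\mathbf P_0=(0,0,c_0/\gamma,0)$ as $x\to\infty$.

Since $A^2/H$ is singular at $\mathbf P_0$, the class of perturbations must be specified. Put
$$\|Z\|_a=\sup_x \mathrm e^{ax_+}|Z(x)|,\qquad x_+=\max(x,0).$$
For $a\ge0$, let $X_a$ consist of the continuous functions that have a limit at $-\infty$ and satisfy $\mathrm e^{ax}Z\to0$ at $+\infty$. We take $A,Y\in X_\omega$ and $H,\,S-c_0/\gamma\in X_0$. Such data are *admissible* if they are nonnegative and $H\ge H_{\min}\mathrm e^{-Mx_+}$. The positive constants $\omega,M,H_{\min}$ are fixed in Section II C.

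A solution is *stable* if all nearby admissible data converge exponentially, in the comoving frame, to a translate of it in space and time.

### B. SNIPER bifurcation of fronts

**Theorem.** *Let $c,\mu,\varepsilon,f,D_A,D_S,D_Y$ be any positive numbers. There are positive values of $\rho_A,\nu,c_0,\gamma,d,e,D_H$, and positive constants $\rho_f,v_f,a_1,a_2,\Delta$, such that the following holds for $\rho_H$ near $\rho_f$. All the fronts mentioned are positive and advance at all times.*

*(i) For $\rho_H>\rho_f$ there are two steady fronts, with speeds*
$$v_f\mp\sqrt{a_1(\rho_H-\rho_f)/a_2}+O(\rho_H-\rho_f).$$
*The slower is stable. The faster has exactly one unstable eigenvalue.*

*(ii) At $\rho_H=\rho_f$ they merge in a nondegenerate saddle-node. Modulo translations, this front has a homoclinic loop that leaves and returns along its center direction.*

*(iii) For $\rho_H<\rho_f$ there is a stable oscillating front, $\mathbf P(x,t+T)=\mathbf P(x-\bar vT,t)$. As $\rho_H\uparrow\rho_f$ its orbit tends to the loop, and*
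$$
T\sim\frac{\pi}{\sqrt{a_1a_2(\rho_f-\rho_H)}},\qquad
\bar v-v_f\sim\frac{\Delta}{\pi}\sqrt{a_1a_2(\rho_f-\rho_H)}.\tag{2}
$$

*(iv) There is no hysteresis. All admissible data in a fixed neighborhood of the loop converge, modulo translations, to one of these steady or oscillating fronts.*

*(v) Statements (i)–(iv) persist under small changes of all fourteen parameters other than $\rho_H$.*

### C. Scaling and the comoving frame

Rescale $x$ so that $D_S=1$. Let $g(Y)=Y^2/(1+fY^2)-e_0Y$, where $e_0$ is the Maxwell value, at which the largest zero $Y_+$ of $g$ satisfies $\int_0^{Y_+}g=0$. Let $\bar Y$ be the decreasing solution of $D_Y\bar Y''+g(\bar Y)=0$ joining $Y_+$ to $0$. With $\langle\cdot,\cdot\rangle$ the $L^2$ pairing, put
$$\psi=-\bar Y'/\langle\bar Y',\bar Y'\rangle>0,\qquad K=(\mu-D_A\partial^2)^{-1},\qquad \bar A=K\bar Y .$$
Let $\Sigma_0>0$ solve $\Sigma_0''=\varepsilon\bar Y\Sigma_0$ with $\Sigma_0(-\infty)=0$ and $\Sigma_0'(\infty)=1$. Fix $\omega>0$ smaller than half of every exponential convergence rate of $\bar Y$, $\bar A$, $\Sigma_0$ and the kernel of $K$.

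For small $\phi$, the equation $A=K(\bar Y+\phi\Sigma_0A^2)$ has a solution $A_\phi\in X_\omega$ near $\bar A$, analytic in $\phi$. Define
$$
F(\phi)=\langle\psi,A_\phi\rangle=F_0+F_1\phi+F_2\phi^2+\dots,\qquad \Psi(\phi)=\langle\Sigma_0,A_\phi^2\rangle .
$$
Because $K$ has a positive kernel,
$$F_1=\langle\psi,K(\Sigma_0\bar A^2)\rangle>0,\qquad F_2=2\langle\psi,K(\Sigma_0\bar A\,K(\Sigma_0\bar A^2))\rangle>0 .$$

Fix $\Gamma$ with $0<\Gamma<\min\{1,\varepsilon\mu^2\Psi(0)/Y_+\}$. We use two small parameters, choosing first $\eta$ and then $\delta$, and set
$$
\begin{gathered}
\nu=\delta^2\eta^3,\quad c_0=\gamma=\Gamma\nu,\quad D_H=1/(64\eta^3),\quad e=e_0+\delta\theta,\\
\rho_A=\sigma\delta/k,\quad d=\kappa k/\sigma,\quad \rho_H=\nu\rho H_s,\quad H_s=c\sigma\delta^2/k^2 .
\end{gathered}\tag{3}
$$
The constants $k,\kappa,\sigma,\theta,\rho$ are determined by four parameters $\alpha=(\alpha_0,\dots,\alpha_3)$ through
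$$
\begin{gathered}
k=\alpha_2F_1/F_2,\quad \kappa=1/(kF_1),\quad \sigma=\alpha_3/(4\Psi(0)),\\
\kappa F_0-\theta\langle\psi,\bar Y\rangle=\eta^2\alpha_0,\qquad
h\equiv\tfrac12Y_+\Big(\rho+\frac{\sigma\Gamma}{\varepsilon\mu^2}\Big)=1-\eta\alpha_1 .
\end{gathered}\tag{4}
$$
We work near $\alpha^*=(-3\Gamma,\,3\Gamma,\,4-\Gamma,\,8)$. The bound on $\Gamma$ makes $\rho$ positive, so all parameters of (1) are positive.

Measure $A$ in units of $\rho_A$ and $H$ in units of $H_s$. Let $\xi=x-p(t)$, with $\dot p=v=\delta w$. Following the freezing method [10], we fix $p$ by writing $Y=\bar Y+\delta y$ with $\langle\psi,y\rangle=0$. Then (1) becomes
$$
\begin{aligned}
A_t&=D_AA''+vA'-\mu A+Y+(k/\delta)SA^2/H,\\
H_t&=D_HH''+vH'-\nu H+\nu\rho Y+\sigma SA^2,\\
S_t&=S''+vS'+\Gamma\nu(1-S)-\varepsilon YS,\\
y_t&=L_Yy+\Pi\big(wY'+\kappa A-\theta Y+\delta N(y)\big),
\end{aligned}\tag{5}
$$
together with the solvability condition
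$$
w=V(U)\equiv\frac{\langle\psi,\kappa A-\theta Y+\delta N(y)\rangle}{\langle\psi',Y\rangle},\qquad U=(A,H,S,y).\tag{6}
$$
Here
$$L_Y=D_Y\partial^2+g'(\bar Y),\qquad \Pi Z=Z+\langle\psi,Z\rangle\bar Y',\qquad \delta^2N=g(Y)-g(\bar Y)-\delta g'(\bar Y)y .$$
Since $\bar Y'$ has one sign, $L_Y$ has its spectrum in $\operatorname{Re}\lambda<0$ on $\Pi X_\omega$.

To handle the singularity, put $M=\omega/20$ and replace $1/H$ in (5) by
$$(1+\mathrm e^{M\xi})\,\vartheta\big((1+\mathrm e^{M\xi})H\big).$$
Here $\vartheta\ge0$ is smooth and bounded with all its derivatives, and $\vartheta(s)=1/s$ for $s\ge1/4$. The $n$th derivative in $H$ is $O(\mathrm e^{(n+1)M\xi_+})$, while $A^2=O(\mathrm e^{-2\omega\xi_+})$. Hence (5)–(6) is a semilinear parabolic equation with a $C^{10}$ nonlinearity. The cutoff has no effect when $H\ge\frac12\mathrm e^{-M\xi_+}$, and we remove it in Section III E. In these units we take $H_{\min}=3/4$.

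Write (5) as $U_t=\mathcal F(U,w)$ and regard $w$ for the moment as a free parameter. If $U(w)$ is an equilibrium with linearization $\mathcal L$, define
$$
G=w-V(U(w)),\qquad E(\lambda)=1-\mathrm dV\big[(\lambda-\mathcal L)^{-1}\partial_w\mathcal F\big].\tag{7}
$$
Steady fronts correspond to zeros of $G$, and $E(0)=G_w$.

The linearization of (5)–(6) about a steady front is the rank-one perturbation $\mathcal L+\partial_w\mathcal F\otimes\mathrm dV$. By the Weinstein–Aronszajn formula [11, Sec. IV.6], its eigenvalues in the resolvent set of $\mathcal L$ are the zeros of $E$, with algebraic multiplicity equal to the order of the zero.

## III. Origin of the SNIPER bifurcation

### A. Fronts in the limit of weak coupling

Put $\zeta=\lambda/\nu$ and
$$
R_\zeta=\sqrt{w^2+4\eta^3(\Gamma+\zeta)},\quad Q_\zeta=\sqrt{w^2+(1+\zeta)/16},\quad m=\frac{w+R}2,\quad j=\frac{2m}{R+R_\zeta},
$$
where $R=R_0$ and $Q=Q_0$. For $w$ of order $\eta$, define $\phi=O(\eta)$ and $H_f\approx1$ by
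$$
\phi=km/H_f,\qquad H_f=h(1-w/Q)+\sigma m\Psi(\phi)/Q .\tag{8}
$$
Physically, $\delta m$ is the flux of substrate into the front and $H_f$ is the inhibitor level there. Define $\phi_1$ and $H_1$ by the linear equations
$$
\phi_1=\phi\Big(\frac jm-\frac{H_1}{H_f}\Big),\qquad
H_1=\frac{\sigma(\Psi j+m\Psi'\phi_1)}{Q_\zeta}+(2h+32\sigma mw\Psi)\frac{Q_\zeta^{-1}-Q^{-1}}{\zeta},\tag{9}
$$
with $\Psi,\Psi'$ evaluated at $\phi$. Finally, let
$$
G_0=w-\kappa F(\phi)+\theta\langle\psi,\bar Y\rangle,\qquad E_0=1-\kappa F'(\phi)\phi_1 .\tag{10}
$$

**Proposition 1.** *Let $\eta$ be small, $\delta\le\delta_0(\eta)$, and $(w/\eta,\alpha)$ near $(1,\alpha^*)$. Then (5) has an equilibrium with $H\ge\frac78\mathrm e^{-M\xi_+}$, and the spectrum of $\mathcal L$ lies in $\operatorname{Re}\lambda<0$. As $\delta\to0$, we have $G\to G_0$ and $E\to E_0$ with all derivatives, locally uniformly in $\operatorname{Re}\zeta\ge0$. Moreover,*
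$$|E-1|\le C_\eta(|\zeta|^{-1/2}+\delta)\qquad\text{for }\operatorname{Re}\zeta\ge0.\tag{11}$$

*Proof.* We let $(w/\eta,\alpha)$ vary in a small complex neighborhood of $(1,\alpha^*)$ and use $1/H$ without the cutoff. Bounds written $O(1)$ or $O(\eta)$ are uniform in $\eta$ once $\delta\le\delta_0(\eta)$. Constants in error terms that vanish as $\delta\to0$ or $\zeta\to\infty$ may depend on $\eta$.

*Substrate.* For $(v,\ell,Y)$ near $(0,0,\bar Y)$, consider
$$-Z''-vZ'+[\ell(\ell-v)+\varepsilon Y]Z=B .$$
The homogeneous equation has one solution decaying at $-\infty$ and one asymptotic to $\mathrm e^{-\ell\xi}$ at $+\infty$. Both are analytic in $(v,\ell,Y)$, the second by Volterra iteration, since $Y$ decays exponentially. At $(0,0,\bar Y)$ the first is a multiple of $\Sigma_0$, which grows linearly, so the two are independent.

Variation of constants therefore gives a Green operator $\mathcal G(\ell)$, analytic in $(v,\ell,Y)$. If $\|B\|_{\omega/2}\le1$ and $|B|\le \mathrm e^{\omega\xi}+t$ on $\xi<0$, with $0\le t\le1$, then
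$$\|\mathcal GB\|_{-\omega/4}\le C,\qquad |\mathcal GB|\le C(\mathrm e^{\omega\xi}+t)\quad(\xi<0).\tag{12}$$
For real $\ell>0$, $\mathcal GB$ is also uniformly bounded.

With $\ell=\delta m$ we have $\ell(\ell-v)=\Gamma\nu$, so the steady substrate is $S=1-\mathcal G(\ell)(\varepsilon Y)$. This expression vanishes at $\ell=0$, so $S=\ell\Sigma$ with $\Sigma$ analytic. Since $\Sigma'+\ell\Sigma\to1$ at $+\infty$, we have $\Sigma=\Sigma_0$ at $(0,0,\bar Y)$. Thus, for bounded $y$,
$$
\|S/\delta-m\Sigma_0\|_{-\omega/4}=O(\delta),\qquad
S=\frac{\Gamma\nu}{\varepsilon Y_+}+O(\delta\eta\,\mathrm e^{\omega\xi})+O(\delta^3)\quad(\xi<0).\tag{13}
$$
The second estimate follows from the exponential dichotomy on $\xi\le0$. Indeed, $S-\Gamma\nu/(\varepsilon Y_+)$ is $O(\delta\eta)$ at $\xi=0$ and has forcing $O(\delta^2\mathrm e^{\omega\xi}+\delta^3)$.

*Inhibitor.* The operator $(\lambda+\nu-D_H\partial^2-v\partial)^{-1}$ is convolution with
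$$
\mathcal K_\zeta(\xi)=\frac1{\delta Q_\zeta}\exp\Big[-\frac{\delta(w\xi+Q_\zeta|\xi|)}{2D_H}\Big],\qquad \|\mathcal K_\zeta\|_{L^1}\le\frac{C}{\nu(1+|\zeta|)} .\tag{14}
$$
Let $\|A-\bar A\|_\omega\le r_0$, with $r_0$ small and fixed. By (13), the source $\nu\rho Y+\sigma SA^2$ is the sum of three terms:

- the step $2\nu h\mathbf 1_{\xi<0}$;
- a term of size $O(\nu r_0)+O(\delta^3)$ on $\xi<0$;
- an exponentially localized term of size $O(\delta\eta)$.

Hence
$$H=H_b\,[1+O(r_0+\eta)],\qquad H_b=2\nu h\,\mathcal K_0*\mathbf 1_{\xi<0}.$$
The function $H_b$ passes from $2h$ at $-\infty$ to $h(1-w/Q)$ at $\xi=0$, and then decays at a rate $O(\delta)$. In particular, $\|1/H\|_{-\omega/4}\le C$ and $H'=O(\delta)$. By dominated convergence, $H$ tends locally uniformly as $\delta\to0$ to the constant
$$
\frac12\Big(1-\frac wQ\Big)\Big(\rho Y_++\frac{\sigma\Gamma A(-\infty)^2}{\varepsilon Y_+}\Big)+\frac{\sigma m}{Q}\langle\Sigma_0,A^2\rangle .\tag{15}
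$$

*Equilibrium.* With $S$ and $H$ eliminated in this way, equilibria are fixed points of
$$
A\mapsto(\mu-D_A\partial^2-v\partial)^{-1}\Big(Y+\frac{kSA^2}{\delta H}\Big),\qquad
y\mapsto-L_Y^{-1}\Pi(wY'+\kappa A-\theta Y+\delta N).
$$
Take $\|A-\bar A\|_\omega\le r_0$ and $\|y\|_\omega+\|y'\|_\omega\le C_0$, with $C_0$ large.

The first component is analytic and lies within $O(\eta)$ of $\bar A$, so by Cauchy's estimates its Lipschitz constant is $O(\eta)$. The second has Lipschitz constants $O(1)$ in $A$ and $O(\delta)$ in $y$. The map is therefore a contraction in a suitably weighted product norm, uniformly in $\delta$.

It converges pointwise as $\delta\to0$, so its fixed points converge. In the limit $A(-\infty)=Y_+/\mu$, and (13) and (15) give $A=A_\phi$ with $\phi$ as in (8). Thus $G\to G_0$, and Vitali's theorem gives convergence of the derivatives. For real parameters the fixed point is real and $H=H_b(1+O(\eta))$. This gives the lower bound on $H$, so the cutoff is inactive.

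*Spectrum.* Let $L_S=\partial^2+v\partial-\Gamma\nu-\varepsilon Y$. The equation $(\lambda-\mathcal L)\tilde U=\partial_w\mathcal F$ reads
$$
\begin{aligned}
(\lambda+\mu-D_A\partial^2-v\partial)\tilde A&=\delta\tilde y+\frac k\delta\Big(\frac{2SA\tilde A+A^2\tilde S}{H}-\frac{SA^2\tilde H}{H^2}\Big)+\delta A',\\
(\lambda+\nu-D_H\partial^2-v\partial)\tilde H&=\nu\rho\delta\tilde y+\sigma A^2\tilde S+2\sigma SA\tilde A+\delta H',\\
(\lambda-L_S)\tilde S&=-\varepsilon\delta S\tilde y+\delta S',\\
(\lambda-L_Y)\tilde y&=\Pi\big(\kappa\tilde A+\delta(w\tilde y'-\theta\tilde y+N'(y)\tilde y)+\delta y'\big).
\end{aligned}\tag{16}
$$
For real parameters and $\operatorname{Re}\lambda\ge0$, the first three operators on the left have resolvent kernels dominated by those at $\lambda=0$, because their semigroups are positive. The resolvent of $L_Y$ is uniformly bounded into the weighted $C^1$ space.

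Using (12)–(14), the couplings then have the following sizes:

- $\tilde y$ contributes $O(\delta)$ to each of $\tilde S/\delta$, $\tilde H$, $\tilde A$ and $\tilde y$;
- $\tilde A$ contributes $O(1)$ to $\tilde H$ and $\tilde y$;
- $\tilde A$ and $\tilde H$ contribute $O(\eta)$ to $\tilde A$.

Here $\tilde S$ is measured as in (12), and $\tilde H$ in $\|\cdot\|_0$. After eliminating $\tilde S$ and $\tilde H$ we again have a uniform contraction. The same is true for any right-hand side, so $\lambda-\mathcal L$ is invertible. For complex parameters, and $\zeta$ near a compact subset of $\operatorname{Re}\zeta\ge0$, the same bounds follow directly from (12) and (14).

*Response.* Differentiating the steady substrate equation gives $S'=-\mathcal G(\ell)(\varepsilon Y'S)=O(\delta)$. Let $\ell_\lambda=\delta(w+R_\zeta)/2$. For $|\lambda|\le\lambda_0$, with $\lambda_0$ small and fixed, the resolvent identity gives
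$$
(\lambda-L_S)^{-1}\delta S'=\delta\,\frac{\mathcal G(\ell_\lambda)-\mathcal G(\ell)}{\lambda}(\varepsilon Y'S)=\delta j\,\Xi,\qquad
\Xi=\frac{\mathcal G(\ell_\lambda)-\mathcal G(\ell)}{\ell_\lambda-\ell}(\varepsilon Y'\Sigma),\tag{17}
$$
because $\ell(\ell_\lambda-\ell)/\lambda=j$. The divided difference $\Xi$ is analytic and obeys (12) with $t=\delta^2$.

At $\lambda=0$, the left side of (17) is $\partial_wS$ at fixed $Y$, which equals $\delta m_w\Sigma_0+O(\delta^2)$. Since $m_w=m/R=j|_{\zeta=0}$, we conclude that $\Xi=\Sigma_0$ at $(v,\ell,\ell_\lambda,Y)=(0,0,0,\bar Y)$. Hence $\tilde S/\delta\to j\Sigma_0$ for bounded $\zeta$.

The forcing $\delta H'$ contributes
$$\frac\delta\lambda(\mathcal K_0-\mathcal K_\zeta)'*(\nu\rho Y+\sigma SA^2)$$
to $\tilde H$. This kernel is continuous, and $(\mathcal K_0-\mathcal K_\zeta)'(0)=32\eta^3w(Q_\zeta^{-1}-Q^{-1})$. The step and the localized part of the source therefore give, in the limit, the two parts of the last term in (9).

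The first equation of (16) now yields $\tilde A\to\phi_1\partial_\phi A_\phi$, which vanishes at $-\infty$. The second yields $\tilde H\to H_1$ locally uniformly. Thus $E\to E_0$, and Vitali's theorem again applies.

Finally, take real parameters and large $|\zeta|$. For $|\lambda|\le\lambda_0$, (17) is $O(\delta|\zeta|^{-1/2})$. For $|\lambda|\ge\lambda_0$, its left side is $O(\delta^2)$, since $L_S$ is a small perturbation of the sectorial operator $\partial^2-\varepsilon\bar Y$, whose spectrum lies in $(-\infty,0]$. By (14), $\delta H'$ contributes $O(1/|\zeta|)$ to $\tilde H$. The other forcing terms are $O(\delta)$. The uniform contraction then gives (11). ∎

### B. A degenerate Bogdanov–Takens point

Below, derivatives of $E$ are taken at $\lambda=0$, and $G_\rho$ is taken with all other parameters of (1) fixed.

**Proposition 2.** *For small $\eta$ and $\delta\le\delta_0(\eta)$, there is an $\alpha^c$ near $\alpha^*$ such that, at $w=\eta$,*
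$$
G=G_w=G_{ww}=E_\lambda=0,\qquad G_{www}>0,\quad E_{\lambda\lambda}>0,\quad E_{\lambda w}<0,\quad G_\rho>0 .\tag{18}
$$
*The map $\alpha\mapsto(G,G_w,G_{ww},E_\lambda)$ is a local diffeomorphism, and $E$ has no zero in $\operatorname{Re}\lambda\ge0$ other than $\lambda=0$.*

*Proof.* Put $w=\eta W$ and $u=\sqrt{1+\zeta}$. For bounded $\zeta$, Eqs. (4), (8) and (9) give
$$
\begin{aligned}
m&=\eta W+\eta^2\Gamma/W+O(\eta^3),\\
H_f&=1+\eta[(\alpha_3-4)W-\alpha_1]+O(\eta^2),\\
\kappa F(\phi)&=\kappa F_0+m/H_f+\alpha_2m^2+O(\eta^3),\\
j-j|_{\zeta=0}&=-\eta\zeta/W^2+O(\eta^2),\\
H_1&=\alpha_3/u-8/[u(1+u)]+O(\eta).
\end{aligned}
$$
Also $\kappa F'(\phi)\phi=m(1+O(\eta))$ and $E_0(0)=\partial_wG_0$. Hence $G_0/\eta^2\to\hat G$ and $E_0/\eta\to\hat E$ as $\eta\to0$, with all derivatives, where
$$
\begin{aligned}
\hat G&=-\alpha_0-\alpha_1W-(\alpha_2-\alpha_3+4)W^2-\Gamma/W,\\
\hat E&=\hat G_W+\frac{\zeta}{W^2}+W\Big[\alpha_3\Big(\frac1u-1\Big)+4-\frac{8}{u(1+u)}\Big].
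\end{aligned}\tag{19}
$$
In particular, $\hat E_\zeta=W^{-2}+W(3-\alpha_3/2)$ at $\zeta=0$. At $\alpha=\alpha^*$ these expressions factor:
$$
\hat G=\frac{\Gamma(W-1)^3}{W},\qquad \hat E\big|_{W=1}=\frac{(u-1)^2(u+3)}{u+1}.\tag{20}
$$
So at $W=1$ the four equalities in (18) hold for $\hat G$ and $\hat E$, with
$$\hat G_{WWW}=6\Gamma,\qquad \hat E_{\zeta\zeta}=1,\qquad \hat E_{\zeta W}=-3 .$$
The Jacobian of $(\hat G,\hat G_W,\hat G_{WW},\hat E_\zeta)$ with respect to $\alpha$ is triangular, with diagonal $(-1,-1,-2,-\frac12)$. Increasing $\rho$ alone decreases $\alpha_1$ and hence increases $\hat G$. Since $\operatorname{Re}u>0$, the only zero of $\hat E$ in $\operatorname{Re}\zeta\ge0$ is the double zero at the origin.

It remains to exclude zeros at large $\zeta$. By (9), $H_1=O(1)$ and $|j|\le1$ uniformly in $\operatorname{Re}\zeta\ge0$. Therefore
$$
E_0=1-j+O(\eta)=\frac{z}{(1+\sqrt{1+z})^2}+O(\eta),\qquad z=\frac{4\eta^3\zeta}{R^2}.
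$$
Near $W=1$ this gives $|E_0|\ge\frac16\min(1,3\eta|\zeta|)-C\eta$. So $E_0\neq0$ for $|\zeta|\ge\zeta_0$, with $\zeta_0$ independent of $\eta$.

The implicit function theorem and Hurwitz's theorem now prove the assertions for $G_0,E_0$ when $\eta$ is small. With $\eta$ fixed, Proposition 1 and the same two theorems transfer them to $G,E$. ∎

### C. Reduction to a planar system

Fix $\eta$ and $\delta$. The critical front of Proposition 2 has an algebraically double zero eigenvalue, and the rest of its spectrum is bounded away from $\operatorname{Re}\lambda\ge0$. The center manifold theorem [12, Chap. 6] gives a two-dimensional local invariant manifold, smooth in the parameters. It contains all solutions that stay near this front for all $t\in\mathbb R$, and it attracts exponentially with asymptotic phase.

The kernel is spanned by $-\mathcal L^{-1}\partial_w\mathcal F$, on which $\mathrm dV=1$. The zero eigenvalue is therefore a Jordan block, and $q=V(U)-\eta$ and $\dot q$ are coordinates on the manifold. The reduced equation has the form $\ddot q=\Phi(q,\dot q,\alpha)$.

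Let $G_3=G_{www}/6$ and $E_2=E_{\lambda\lambda}/2$ at the critical point. We claim that, near $(0,\alpha^c)$,
$$
\begin{aligned}
\Phi(q,0,\alpha)&=-\Lambda G,\qquad \Lambda(0,\alpha^c)=1/E_2,\\
\Phi_{\dot q}(q,0,\alpha)&=-E_\lambda/E_2+O\big(|G|+|G_w|+q^2+|\alpha-\alpha^c|^2\big),
\end{aligned}\tag{21}
$$
with $\Lambda$ smooth.

Indeed, $\Phi(q,0,\alpha)$ vanishes on the regular hypersurface $G=0$, and so is divisible by $G$. On that hypersurface the eigenvalues of the reduced equation are the two small zeros of $E$. Hence
$$E(\lambda)=n(\lambda)\,(\lambda^2-\Phi_{\dot q}\lambda-\Phi_q),$$
where $n$ is analytic in $\lambda$ and $n(0)=E_2+O(|q|+|\alpha-\alpha^c|)$.

The constant term gives $G_w=n(0)\Lambda G_w$. Since $G_w\ne0$ on a dense subset of the hypersurface, $\Lambda=1/n(0)$ there. The linear term gives $E_\lambda=-n(0)\Phi_{\dot q}+O(G_w)$. Leaving the hypersurface adds an error $O(G)$, which proves (21).

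For small $s>0$ and bounded $\beta,b_0$, use Proposition 2 to choose $\alpha$ so that, at $q=0$,
$$G=-G_3s^3\beta,\qquad G_w=0,\qquad G_{ww}=-2G_3s,\qquad E_\lambda=s\sqrt{G_3E_2}\,b_0 .$$
Put $q=sX$ and $\tau=s\sqrt{G_3/E_2}\,t$. Terms quadratic in $\dot q$ are then of relative order $s$, and (21) gives
$$
X_{\tau\tau}+(b_0-bX)X_\tau+X^3-X^2=\beta+O(s),\qquad b=-\frac{E_{\lambda w}}{\sqrt{G_3E_2}}>0 .\tag{22}
$$
The error is $O(s)$ in $C^5$ on bounded sets of $(X,X_\tau,\beta,b_0)$.

### D. The saddle-node loop

At $s=0$, Eq. (22) is the Liénard equation that governs nilpotent singularities of codimension three [13,14]. Saddle-node loops are familiar in this family. We give a direct proof of the statement needed here, valid for every $b>0$.

Set $s=\beta=0$, $b_0>0$ and $P=X_\tau$. The origin is a saddle-node with eigenvalues $0$ and $-b_0$, and with center dynamics $X_\tau=X^2/b_0+\dots$.

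**Lemma.** *There is a $b_0^*>0$ at which the orbit leaving the origin returns along the strong stable manifold. There are also values of $b_0$ arbitrarily close to $b_0^*$ for which it returns along the center direction.*

*Proof.* Write the outgoing orbit as $P=P_u(X)$, and the branch of the strong stable manifold in $X>0$ as $P=-P_s(X)$. With $I(X)=X^3/3-X^4/4$,
$$
(P_u^2/2)'=I'+(bX-b_0)P_u,\qquad (P_s^2/2)'=I'-(bX-b_0)P_s .\tag{23}
$$
Both functions are positive on $(0,1)$. Let $X_u\in[1,\infty]$ and $X_s\ge1$ be their first positive zeros. The second equation shows that $X_s$ is finite.

These zeros depend continuously on $b_0$. A zero beyond $1$ is a transversal crossing of the axis. The value $1$ occurs only if $(1,0)$ is a node, stable in the case of $X_u$ and unstable in the case of $X_s$. In particular, $X_u=X_s=1$ is impossible.

If $b_0\ge4b/3$, then (23) gives $P_u^2/2\le I\le P_s^2/2$ on their common interval of positivity in $(0,4/3)$. Since $I(4/3)=0$, we have $X_u\le4/3\le X_s$.

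Now let $b_0\to0$ and put $X_1=b_0/b$. On $(0,X_1)$ we have $P_s^2/2\ge I$, so $P_s'\le b_0+C\sqrt X$ and $P_s(X_1)\to0$. Beyond $X_1$ it follows that $P_s^2/2\le I+o(1)$, whence $X_s\le4/3+o(1)$.

On the other hand, $P_u^2/2\ge I-I(X_1)$ beyond $X_1$. Reinserting this in (23) gives
$$P_u^2/2\ge I+b\int_0^1X\sqrt{2I}\,\mathrm dX+o(1)\qquad(1\le X<X_u).$$
Hence $\liminf X_u>4/3$.

The set of $b_0>0$ with $X_u>X_s$ is therefore nonempty and bounded. At its supremum $b_0^*$ we have $1<X_u=X_s<\infty$, so the two curves form a loop.

For members of the set close to $b_0^*$, the outgoing orbit crosses the axis just to the right of the strong stable manifold and follows it from below. It thus enters the nodal sector of the origin and converges along the center direction. ∎

### E. Period, mean speed and stability

*The bifurcation.* Choose $b_0$ as in the second part of the lemma. The nodal sector is open, so for small $s$ the loop persists at the value of $\beta$ for which (22) has a saddle-node. This fixes the parameters in (3), including $\rho_f$, and the speed $v_f>0$.

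Now vary $\rho_H$ alone and put $r=\rho_f-\rho_H$. Near the saddle-node, use coordinates $(z,\chi)$ in which $\chi=0$ is the one-dimensional center manifold, the lines $z=\text{const}$ are its strong stable fibers, and $v-v_f=z+O(\chi)$. Then
$$
\dot z=a_1r+a_2z^2+O(|z|^3+|rz|+r^2).\tag{24}
$$
Here $a_2>0$ by (22), and $a_1>0$ by (21) and $G_\rho>0$.

We use the Andronov–Leontovich theorem [15, Sec. 7.1]. Suppose a generically unfolded planar saddle-node has a negative second eigenvalue and a homoclinic loop tangent to the center direction. Then, on the side where the equilibria disappear, a neighborhood of the loop contains exactly one cycle, which is hyperbolic and stable. The loop has a fixed trapping neighborhood, in which every orbit tends to that cycle or, on the other side and at the fold, to an equilibrium.

The two-dimensional center manifold attracts with asymptotic phase, so these conclusions hold for (5)–(6). Integrating $\dot p=\delta V(U)$ gives exponential convergence of the front position to that of a translate of the stable solution. Apart from (2) and the removal of the cutoff, this proves (i)–(iv).

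*Period and mean speed.* Fix a small box around the saddle-node. The loop enters it through a face $\chi=\text{const}$, at $z=-z_0<0$, and leaves it at $z=z_1$. The cycle spends a bounded time outside the box, and $\chi$ decays exponentially inside it. Hence
$$T=\int_{-z_0}^{z_1}\frac{\mathrm dz}{\dot z}+O(1)\sim\frac{\pi}{\sqrt{a_1a_2r}} .$$

Likewise, $(\bar v-v_f)T$ equals $\int_{-z_0}^{z_1}z\,\mathrm dz/\dot z$ plus terms that converge as $r\downarrow0$. By (24), $z/\dot z$ differs from the odd function $z/(a_1r+a_2z^2)$ by a uniformly bounded quantity. Dominated convergence gives
$$
(\bar v-v_f)T\to\Delta=a_2^{-1}\ln(z_1/z_0)+O(1).
$$
In the units of (22), the $O(1)$ term is bounded uniformly for $b_0$ near $b_0^*$ and small $s$. At $s=0$ we have $z_0\to0$ as $b_0\to b_0^*$. Choosing $b_0$ close enough to $b_0^*$, and then $s$ small, makes $\Delta>0$. This proves (2).

*Removal of the cutoff.* Consider a solution that stays near the critical front for all $t\in\mathbb R$. Fix a large $\xi_0$, independent of $\eta$ and $\delta$. On $\xi\le\xi_0$, both $A$ and $Y$ are positive because they are close to $\bar A$ and $\bar Y$. On $\xi\ge\xi_0$ they solve the cooperative linear system
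$$A_t=D_AA''+vA'+c_1A+Y,\qquad Y_t=D_YY''+vY'+c_2Y+\delta\kappa A,$$
with $c_1\le-\mu/2$ and $c_2\le-e_0/2$. The constant vector $(4/\mu,1)$ is a strict supersolution, so the maximum principle gives $A,Y>0$. It then gives $S>0$.

On $\xi\le0$ we have $H\ge4/5$. On $\xi\ge0$, every positive multiple of $\mathrm e^{-M\xi}$ is a subsolution of the inhibitor equation, since $D_HM^2-vM-\nu>0$. Hence $H\ge\frac45\mathrm e^{-M\xi_+}$, and the solution solves (1).

For admissible initial data, a small shift enforces $\langle\psi,y\rangle=0$. The same comparison then preserves nonnegativity and the bound $H\ge\frac12\mathrm e^{-M\xi_+}$. So the cutoff is inactive for these solutions too.

The limit of a solution at $\xi=-\infty$ obeys the kinetics. The eigenvalues of the kinetics at $\mathbf P_*$ belong to the spectrum of $\mathcal L$, so they have negative real parts. A solution of the kinetics that stays near $\mathbf P_*$ for all $t\in\mathbb R$ therefore equals $\mathbf P_*$. Thus all the solutions constructed are fronts, with speeds close to $\delta\eta>0$.

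*Persistence.* Keep $\bar Y$ and $\psi$ fixed, and include all parameters of (1) in the center manifold reduction. The diffusivities may be included because the derivatives of the heat semigroup with respect to a diffusivity obey the same bounds as the semigroup. The planar vector field then varies continuously in $C^5$. The nondegeneracy of the fold, the return through the nodal sector, and $\Delta>0$ are open conditions. This proves (v) and completes the proof of the theorem. ∎

## IV. Discussion

The theorem establishes, on an open parameter set of Eqs. (1), the scenario inferred numerically in Ref. [5]. The slow front is the stable one, it ends in a fold as $\rho_H$ decreases, and stable episodic propagation follows without hysteresis. The theorem also shows that the mean speed is continuous at the fold and rises with infinite slope, because each burst gains a finite distance $\Delta$ over steady propagation.

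Equations (8) and (9) expose the mechanism. A faster front meets more substrate, which speeds it up further, much as in the front bifurcations of activator-inhibitor systems [16]. The substrate consumed also produces inhibitor, which slows the front after a delay. Their balance gives the double zero eigenvalue. Autocatalysis, through $F_2>0$, cancels the remaining curvature of $G$ and so produces the cusp.

No T-point is used in this construction: the fold is one of a pair created at the cusp. Nor does the fold alone force a SNIPER bifurcation. If $b_0>4b/3$ and $s=\beta=0$ in (22), the energy $P^2/2-I(X)$ decreases along the outgoing orbit, which converges to the stable equilibrium $X=1$. This connection persists under perturbation. The same model therefore has a nearby open parameter set in which the slow front jumps, with hysteresis, to a faster steady front.

The result has limits. The parameters $c,\mu,\varepsilon,f,D_A,D_S,D_Y$ may be given the values used in Ref. [5], but the others may not. We need small $\nu,\gamma,\rho_A$, large $D_H$, and $e$ close to its Maxwell value. The oscillation amplitude does not vanish at onset, but it is small compared with the front itself, whereas the simulated fronts are strongly modulated. A proof at the simulated parameter values, and of the T-point spirals found there, remains open.

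## Data availability

No data were created or analyzed in this study.

## References

1. H. Meinhardt, Differentiation **6**, 117 (1976).
2. Y. Yao, S. Nowak, A. Yochelis, A. Garfinkel, and K. I. Boström, J. Biol. Chem. **282**, 30131 (2007).
3. A. Yochelis, Chaos **31**, 051102 (2021).
4. E. Knobloch and A. Yochelis, IMA J. Appl. Math. **86**, 1066 (2021); Chaos **32**, 123129 (2022).
5. E. Knobloch and A. Yochelis, "Front propagation and global bifurcations in a multivariable reaction-diffusion model," arXiv:2303.07788 (2023).
6. E. Knobloch and A. Yochelis, "Nonuniform relaxation oscillations near a saddle-node-infinite-period bifurcation," arXiv:2605.11878 (2026).
7. M. Chirilus-Bruckner, P. van Heijster, H. Ikeda, and J. D. M. Rademacher, "Unfolding symmetric Bogdanov–Takens bifurcations for front dynamics in a reaction-diffusion system," J. Nonlinear Sci. **29**, 2911 (2019).
8. M. Chirilus-Bruckner, P. van Heijster, and J. D. M. Rademacher, "Chaotic motion and singularity structures of front solutions in multi-component FitzHugh–Nagumo-type systems," arXiv:2406.04458 (2024).
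9. W. Ding, X. Liang, and L. Xu, "Bistable fronts in periodic media: phase reduction and realization of circle flows," arXiv:2610.34228 (2026).
10. W.-J. Beyn and V. Thümmler, SIAM J. Appl. Dyn. Syst. **3**, 85 (2004).
11. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).
12. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981).
13. F. Dumortier and C. Rousseau, Nonlinearity **3**, 1015 (1990).
14. F. Dumortier, R. Roussarie, J. Sotomayor, and H. Żołądek, *Bifurcations of Planar Vector Fields*, Lecture Notes in Mathematics 1480 (Springer, 1991).
15. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004).
16. A. Hagberg and E. Meron, Nonlinearity **7**, 805 (1994).
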